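# Efficient estimation of integrated volatility under round-off error

Claude

*Autonomous unpublished manuscript*

A continuous Itô process is recorded at the times $i/n$ on a price grid of mesh $\alpha_n$. For every limit $\beta\in[0,\infty]$ of $\alpha_n\sqrt n$, we identify the smallest asymptotic variance with which its integrated volatility can be estimated, and we construct one estimator that attains it in all cases. The central limit theorem is feasible, allows stochastic volatility with jumps and leverage, and asks only that $\alpha_n\to0$. For large round-off errors the optimal constant comes from excursion theory. It is about $0.239$, against $4/3$ for Rosenbaum's estimator.

*Keywords:* asymptotic efficiency; excursion theory; high frequency data; integrated volatility; round-off error; stochastic volatility

## 1. Introduction

Quoted prices move by whole ticks. A simple way to reconcile this with continuous-time finance is to suppose that a latent price

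$$dX_t=a_t\,dt+\sigma_t\,dW_t$$

is rounded to a multiple of $\alpha_n$ before being recorded at the times $i/n$. The aim is to estimate

$$\theta=\int_0^1 g(X_t)^2\sigma_t^2\,dt$$

for a known function $g$. The choices $g(x)=1$ and $g(x)=1/x$ give the integrated volatilities of the price and of the log-price.

The asymptotic theory of this model goes back to Delattre and Jacod [5] and Delattre [4]. The work closest to ours is Rosenbaum [16]. For a diffusion, $\sigma_t=\sigma(X_t)$, he estimates $\theta$ at the rate $\alpha_n\vee n^{-1/2}$ and proves a central limit theorem for each limit of $\alpha_n\sqrt n$. His proof writes $X$ as a function of a Brownian motion, and he points out that it does not extend to general stochastic volatility. The optimality of the limiting variance is not addressed.

Li and Mykland [11] later corrected the bias of the realized volatility for small round-off errors. Other methods use a different observation scheme. Fukasawa [7] samples at passage times between grid lines, which requires continuous monitoring. Jacod *et al.* [8] and Li, Zhang and Li [12] consider rounding combined with random noise. A filtering algorithm for the spot volatility is given by Dahlhaus and Neddermeyer [3]. We know of no earlier result giving the optimal variance when $\alpha_n\sqrt n$ does not tend to zero.

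In this paper we compute that variance, attain it under stochastic volatility, and prove the matching lower bound.

## 2. Model and results

### 2.1. Description of the model

Let $W$ be a Brownian motion on a filtered space $(\Omega,\mathcal F,(\mathcal F_t)_{t\in[0,1]},\mathbb P)$ satisfying the usual conditions. The process

$$X_t=x_0+\int_0^t a_u\,du+\int_0^t\sigma_u\,dW_u\tag{1}$$

takes its values in an open interval $\mathcal O$, and $a$ is progressively measurable. The data are

$$\alpha_n\lfloor X_{i/n}/\alpha_n\rfloor,\qquad i=0,\dots,n.\tag{2}$$

Put $\beta_n=\alpha_n\sqrt n$ and $r_n=\alpha_n\vee n^{-1/2}$.

**Assumption A.** $\alpha_n\to0$.

**Assumption B.**

(i) $\sigma$ is a semimartingale. Almost surely, $\inf_t\sigma_t>0$ and $\int_0^1a_t^2\,dt<\infty$.

(ii) $[\sigma,W]_t=\int_0^t\rho_u\,du$, where $\rho$ is progressively measurable with bounded paths and, for some $\gamma\in(0,1)$,

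$$\int_0^1\!\!\int_0^1\frac{|\rho_t-\rho_u|}{|t-u|^{1+\gamma}}\,dt\,du<\infty\quad\text{almost surely.}$$

**Assumption C.** $g\in\mathcal C^2(\mathcal O)$. We extend $g$ by zero outside $\mathcal O$.

Condition B(ii) holds if $\rho$ has Hölder paths of any positive order, or is a semimartingale. The diffusions of [16] satisfy Assumption B, with $\rho_t=(\sigma\sigma')(X_t)$.

### 2.2. The information in rounded data

Let $U$ be uniform on $[0,1)$, and let $\xi_1,\xi_2,\dots$ be standard Gaussian variables, all independent. For $s>0$, set

$$Z_i=U+\sqrt s\,(\xi_1+\dots+\xi_i),\qquad D_i=\lfloor Z_i\rfloor-\lfloor Z_{i-1}\rfloor .$$

For $D=(D_1,\dots,D_K)$, the score and the Fisher information for the parameter $\log s$ are

$$S_{K,s}(d)=s\,\partial_s\log\mathbb P(D=d),\qquad I_K(s)=\mathbb E[S_{K,s}(D)^2].$$

Define also

$$q_0(t)=\pi^2t^{3/2}\sum_{k\ge1}k^2e^{-\pi^2k^2t/2},\qquad q_1(t)=\pi^2t^{3/2}\sum_{k\ge1}(-1)^{k+1}k^2e^{-\pi^2k^2t/2},$$

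$$J=\int_0^\infty\Big(\frac{q_0'(t)^2}{q_0(t)}+\frac{q_1'(t)^2}{q_1(t)}\Big)\sqrt t\,dt .$$

Numerical quadrature gives $J\approx4.18$. This value is not used in the proofs.

**Proposition 1 (Information rate).**

(i) *As $K\to\infty$, $I_K(s)/K$ converges locally uniformly on $(0,\infty)$ to a positive continuous function $\mathcal I(s)$.*

(ii) *As $s\to\infty$, $I_K(s)/K\to1/2$, uniformly in $K$.*

(iii) *As $s\to0$ and $Ks\to\infty$, $I_K(s)/(Ks)\to J$.*

The efficient variance per unit of time, at the spot variance $c$, will be

$$v_0(c)=2c^2,\qquad v_\beta(c)=\frac{c^2}{(1\vee\beta^2)\,\mathcal I(c/\beta^2)}\quad(0<\beta<\infty),\qquad v_\infty(c)=\frac cJ .$$

By Proposition 1, $v_\beta(c)$ is continuous in $(\beta,c)\in[0,\infty]\times(0,\infty)$.

### 2.3. The estimator

We mostly drop the index $n$. Let $r=r_n$ and $\ell=\lceil\log(1/r)\rceil$, with $n$ so large that $\ell\ge2$. We first thin the data, in time if $\beta_n$ is very large and in space if it is very small:

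$$\Delta=\frac{\lceil\beta_n^2/\ell\rceil}{n},\qquad \alpha=\Big\lceil\frac1{\ell\beta_n}\Big\rceil\alpha_n,\qquad \bar\beta=\frac\alpha{\sqrt\Delta},\qquad Y_t=\lfloor X_t/\alpha\rfloor .$$

The values of $Y$ at the multiples of $\Delta$, called sampling times, are functions of (2). Separating the cases $\beta_n<1/\ell$, $1/\ell\le\beta_n\le\sqrt\ell$ and $\beta_n>\sqrt\ell$ shows that

$$\ell^{-1}\le\bar\beta\le\ell^{1/2},\qquad \alpha\vee\sqrt\Delta=r,\qquad \bar\beta\to\beta\ \text{ whenever }\beta_n\to\beta\in[0,\infty].\tag{3}$$

Set

$$G=2\ell^3,\quad K=\ell^4,\quad h=(G+K)\Delta,\quad M=\lceil r^{-4/5}\rceil,\quad w=Mh,\quad N=\lfloor1/w\rfloor .$$

*Block* $k$ is the interval $[kh,(k+1)h]$. We discard its first $G$ increments and keep

$$D^k=\big(Y_{kh+(G+i)\Delta}-Y_{kh+(G+i-1)\Delta}\big)_{1\le i\le K}.$$

*Window* $j$ consists of the blocks with index in $\mathcal W_j=\{jM,\dots,(j+1)M-1\}$. For a function $\Phi$ on $\mathbb Z^K$, let $\mathbf E_z\Phi$ be the mean of $\Phi(D)$ in the model of Section 2.2 with $s=z^2/\bar\beta^2$.

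The pilot estimator is a local absolute variation, as in [16]:

$$Q(d)=\ell^2\wedge\Big(\sqrt{\tfrac\pi2}\,\frac{\bar\beta}K\sum_{i=1}^K|d_i|\Big),\qquad \hat\sigma_j=\frac1M\sum_{k\in\mathcal W_j}Q(D^k),\qquad y_j=(\hat\sigma_{j-1}\vee\ell^{-1})\wedge\ell .$$

For $y\in[\ell^{-1},\ell]$ and $s=y^2/\bar\beta^2$, define

$$F_y=y^2\,\frac{S_{K,s}\wedge K}{I_K(s)},\qquad m_y(z)=\mathbf E_zF_y,\qquad \kappa(y)=1-\tfrac12m_y''(y),\qquad \tilde v_n(y)=\frac{h\,y^4}{r^2I_K(s)} .$$

The spot variance in window $j$ is estimated by

$$\hat c_j=y_j^2+\frac1M\sum_{k\in\mathcal W_j}F_{y_j}(D^k)+\kappa(y_j)(\hat\sigma_j-y_j)(\hat\sigma_{j+1}-y_j).$$

Finally, with $g_j=g(\alpha Y_{jw}+\alpha/2)$,

$$\hat\theta_n=w\sum_{j=1}^{N-2}g_j^2\,\hat c_j,\qquad \hat V_n=w\sum_{j=1}^{N-2}g_j^4\,\tilde v_n(y_j).$$

### 2.4. Convergence in law

We write $\to_{\mathcal Ls}$ for stable convergence in law.

**Theorem 1 (Convergence in law).** *Consider model (1)–(2) under Assumptions A, B and C. If $\beta_n\to\beta\in[0,\infty]$, then*

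$$r_n^{-1}(\hat\theta_n-\theta)\to_{\mathcal Ls}\int_0^1g(X_t)^2\,v_\beta(\sigma_t^2)^{1/2}\,dB_t,\qquad \hat V_n\xrightarrow{\mathbb P}\int_0^1g(X_t)^4\,v_\beta(\sigma_t^2)\,dt,$$

*where $B$ is a Brownian motion independent of $\mathcal F$. Whether or not $\beta_n$ converges, $r_n^{-1}(\hat\theta_n-\theta)$ is tight. If moreover $g$ does not vanish on $\mathcal O$, then $(\hat\theta_n-\theta)/(r_n\hat V_n^{1/2})$ is asymptotically standard Gaussian.*

### 2.5. Lower bound

Take $g=1$, $a=0$, $x_0=0$, and fix a positive function $c\in\mathcal C^1([0,1])$. For $b\in\mathcal C^1([0,1])$, let $\mathbb E_{n,b}$ refer to the model with $\sigma_t^2=c(t)(1+r_nb(t))$, and let $\theta_{n,b}$ be the corresponding value of $\theta$.

**Theorem 2 (Efficiency).** *Suppose that $\alpha_n\to0$ and $\beta_n\to\beta\in[0,\infty]$, and put $V=\int_0^1v_\beta(c(t))\,dt$. Let $\mathcal L\ge0$ be bounded, continuous, even and nondecreasing on $[0,\infty)$. For any estimators $T_n$ based on (2),*

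$$\sup_{\mathcal B}\ \liminf_{n\to\infty}\ \max_{b\in\mathcal B}\ \mathbb E_{n,b}\big[\mathcal L\big(r_n^{-1}(T_n-\theta_{n,b})\big)\big]\ \ge\ \mathbb E\big[\mathcal L(V^{1/2}\xi_1)\big],$$

*where $\mathcal B$ runs over the finite subsets of $\mathcal C^1([0,1])$. Equality holds for $T_n=\hat\theta_n$.*

## 3. Discussion

### 3.1. Comments on the results

• The asymptotic variances per unit of time, without the factor $g^4$, compare as follows.

| Regime | Normalization | Theorem 2 of [16] | Theorem 1 |
|---|---|---|---|
| $\beta=0$ | $\sqrt n$ | $2(\pi-2)\sigma^4$ | $2\sigma^4$ |
| $0<\beta<\infty$ | $\sqrt n$ | $4\sigma^2\Delta_\beta$ | $\sigma^4/\mathcal I(\sigma^2/\beta^2)$ |
| $\beta=\infty$ | $\alpha_n^{-1}$ | $\frac43\sigma^2$ | $\sigma^2/J\approx0.239\,\sigma^2$ |

Here $\Delta_\beta$ is the long-run variance of $\beta\sqrt{\pi/2}\,|D_i|$ at $s=\sigma^2/\beta^2$. The Cramér–Rao inequality for $\sum_i|D_i|$ gives $\sigma^4/\mathcal I\le4\sigma^2\Delta_\beta$.

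• Besides the diffusion structure, Theorem 2 of [16] requires $\alpha_n^{1-\varepsilon}(\log n)^2$ to be bounded for some $\varepsilon>0$, and $g$ to be positive and monotone with $|g'|^{1/2}\in\mathcal C^2$. None of this is needed here.

• When $\beta=\infty$, the proof of Theorem 2 applies even if the rounded price is monitored continuously. The discrete sample therefore loses nothing to first order, however slowly $\beta_n$ diverges.

• The lower bound is proved for $g=1$ and deterministic volatility, the setting used by Reiß [13] for additive noise. We do not prove one for random targets. We also do not know whether B(ii) can be dropped. The tuning parameters are chosen for the proofs, not for finite samples.

### 3.2. Intuition for the results

*The constant $J$.* Continuous monitoring of a rounded Brownian motion reveals the duration $t$ of each excursion away from the grid. It also reveals whether the excursion returns to its starting line ($i=0$) or reaches a neighboring one ($i=1$). For variance $c$, these marks form a Poisson process with intensity $t^{-3/2}q_i(ct)\,dt$, whose Fisher information is $J$.

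The estimator of [16] counts all crossings, so it essentially measures the local time on the grid. This corresponds to the estimating function $t$ and gives the constant $4/3$. Counting passages between distinct lines, as in [7], corresponds to the function $i-t$ and gives $2/3$. In particular, the Cauchy–Schwarz inequality gives $J\ge3/2$ without any numerical computation. The score uses the whole distribution of the durations.

*The estimator.* The discarded increments make the position of $X$ inside its cell almost uniform. Each block then resembles the model of Section 2.2, and the first two terms of $\hat c_j$ form a one-step estimator in the sense of Le Cam.

The squared error of the pilot is not $o(r_n)$, so a quadratic bias remains. The third term of $\hat c_j$ removes it. Short windows with a bias correction are used by Jacod and Rosenbaum [10], and the product form is that of second-order influence functions [15].

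Stochastic volatility is handled by applying Itô's formula to the constant-volatility expectation, evaluated at the current volatility. This device is known in option pricing; see Alòs [1]. It needs no smoothness of the statistic. The only term of order $r_n$ that it produces is due to leverage, and this term cancels by symmetry.

## 4. Proofs

The letter $C$ denotes constants that may change from line to line.

### 4.1. Proof of Proposition 1

In this section $K,G,N\ge1$ are arbitrary integers. The fractional parts $U_i=\{Z_i\}$ form a stationary Markov chain on the circle with uniform marginals. By Fourier series, its $G$-step transition operator has norm $e^{-2\pi^2Gs}$ on centered functions in $L^2$.

Put $\psi_i=(\xi_i^2-1)/2$ and $\Psi_K=\sum_{i\le K}\psi_i$. Differentiating the Gaussian density gives

$$S_{K,s}(D)=\mathbb E[\Psi_K\mid D].$$

Hence $S_{K,s}\ge-K/2$ and $I_K\le K/2$. The symmetry $(U,\xi)\mapsto(1-U,-\xi)$ shows that $S_{K,s}$ is even. Let

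$$S_K^+=\mathbb E[\Psi_K\mid D,U_0,U_K],\qquad I_K^+(s)=\mathbb E[(S_K^+)^2].$$

Both scores are ratios of Gaussian integrals and are bounded in $L^4$. Thus $I_K$ and $I_K^+$ are continuous in $s$.

For fixed $x$, the variable $\lfloor U+x\rfloor$ has mean $x$ and constant sign. So $\mathbb E|D_i|=\sqrt{2s/\pi}$, an identity also used in [16]. Since $|D_i|\le1+\sqrt s|\xi_i|$, the Cramér–Rao inequality gives

$$I_K(s)\ge I_1(s)\ge\frac{s}{2\pi(1+\sqrt s)^2}.\tag{4}$$

#### 4.1.1. Proof of (i) and (ii)

The next lemma is a forgetting property of the kind used for hidden Markov models [2].

**Lemma 1.** *We have $I_K\le I_K^+\le I_K+A(s)^2$, where $A(s)=4e^{1/s}(\sqrt s+2)/s$.*

**Proof.** Given $D=d$, the density of $(U_0,\dots,U_K)$ is proportional to $\prod_i\exp(-(d_i+u_i-u_{i-1})^2/2s)$. This is a Markov chain whose transition densities, as functions of $u'$, are proportional to $e^{uu'/s}\varphi_i(u')$ for some functions $\varphi_i$. The same form holds after conditioning on $U_K$, and for the reversed chain.

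The transition densities from two different points have ratio at least $e^{-1/s}$. Each step therefore contracts total variation by the factor $\vartheta=1-e^{-1/s}$.

Given $D$, the variable $\psi_i$ is a function of $(U_{i-1},U_i)$ with oscillation at most $o_i=2(|D_i|+1)/s$, and $\|o_i\|_2\le2(\sqrt s+2)/s$. Hence $\mathbb E[\psi_i\mid D,U_0,U_K]$ has oscillation at most $o_i(\vartheta^{i-1}+\vartheta^{K-i})$ in $(U_0,U_K)$. Summing over $i$ gives $\|S_K^+-S_{K,s}(D)\|_2\le A(s)$. The claim follows from Pythagoras' theorem. □

Revealing $U_K$ in a sample of length $K+K'$ splits the score into two orthogonal terms. Thus $I^+_{K+K'}\le I_K^++I^+_{K'}$. By subadditivity and Lemma 1, both $I_K^+/K$ and $I_K/K$ tend to $\mathcal I=\inf_KI_K^+/K$, and

$$I_K(s)\ge K\mathcal I(s)-A(s)^2.\tag{5}$$

For a converse, take $N$ groups of $K$ consecutive $D_i$, separated by $G$ unused indices. Let $\Sigma_N$ be the sum of the values of $S_{K,s}$ on these groups. Under any parameter $s'$, two terms $m$ groups apart have correlation at most $e^{-2\pi^2mGs'}$. Therefore

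$$\mathbb E_{s'}\Sigma_N=N\,\mathbb E_{s'}S_{K,s},\qquad \operatorname{Var}_{s'}\Sigma_N\le N\operatorname{Var}_{s'}(S_{K,s})\coth(\pi^2Gs').\tag{6}$$

At $s'=s$, the derivative of the mean in $\log s'$ is $NI_K(s)$. The Cramér–Rao inequality, followed by $N\to\infty$, yields

$$I_K(s)\le(K+G)\,\mathcal I(s)\coth(\pi^2Gs).\tag{7}$$

Inequalities (4), (5) and (7), with $G=\lceil\sqrt K\rceil$, prove (i).

As $s\to\infty$ we have $\|o_i\|_2\to0$, so $I_K(s)\to K/2$ for each fixed $K$. Then (7) with $G=1$ gives $\mathcal I(s)\to1/2$. Since $A(s)\to0$, (ii) follows from (5).

#### 4.1.2. Continuous monitoring

Poisson summation gives, with sums over $k\in\mathbb Z$,

$$\sqrt{2\pi}\,q_0(t)=\sum_{k\text{ even}}\Big(1-\frac{k^2}t\Big)e^{-k^2/2t},\qquad \sqrt{2\pi}\,q_1(t)=\sum_{k\text{ odd}}\Big(\frac{k^2}t-1\Big)e^{-k^2/2t}.$$

Using these series for $t<1$ and the original ones for $t\ge1$, we see that $q_0,q_1>0$ and $J<\infty$.

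Let $Z$ be a Brownian motion with variance $c$ per unit of time, and let $T$ be its first hitting time of $\mathbb Z$. Mark each later excursion away from $\mathbb Z$ by its duration $t$, its type $i\in\{0,1\}$ as in Section 3.2, and its direction. By Itô's theorem ([14], Chapter XII), these marks, indexed by local time, form a Poisson process $\Xi$ independent of $(T,Z_T)$. The directions are fair signs.

For $c=1$, the intensity of $(t,i)$ is obtained from the densities of exit from $(0,1)$ through $i$, starting at $x$. These are

$$\pi\sum_{k\ge1}(-1)^{i(k+1)}k\sin(k\pi x)e^{-\pi^2k^2t/2}.$$

Dividing by $x$ and letting $x\downarrow0$ gives $t^{-3/2}q_i(t)$. By scaling, for general $c$ we may normalize the local time so that the intensity is

$$t^{-3/2}q_i(ct)\,dt .$$

With this normalization, the number of excursions longer than $\varepsilon$ up to local time $\lambda$ is almost surely equivalent to $\lambda\sqrt{2/(\pi\varepsilon)}$ as $\varepsilon\to0$, whatever $c$ is. So the local time can be read from the durations.

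The visits of $Z$ to $\mathbb Z$ are almost surely the closure of the set of discontinuities of $\lfloor Z\rfloor$. Consequently, $\lfloor Z\rfloor$ and $(T,Z_T,\Xi)$ determine each other through maps that do not depend on $c$.

Finally, $\int_0^\infty t^{-1/2}(q_0+q_1)\,dt=1$. The law of large numbers and scaling give the following fact:

$$\text{as }L\to\infty\text{ and }c\to1,\text{ the local time at time }L\text{ is }L(1+o_{\mathbb P}(1)).\tag{8}$$

We write $H^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$ for the squared Hellinger distance.

**Lemma 2.** (a) *The law of $\Xi$ on a unit interval of local time is differentiable in quadratic mean in $\log c$ at $c=1$, with Fisher information $J$.*

(b) *Let $Z_0=U$ and $\tau>0$. Let $H_L$ be the Hellinger distance between the laws of $(\lfloor Z_t\rfloor)_{t\le L}$ for $c=1$ and for $c=e^{\tau/\sqrt L}$. Then $H_L^2\to2(1-e^{-J\tau^2/8})$ as $L\to\infty$.*

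**Proof.** Put $f_\epsilon(t,i)=t^{-3/4}q_i(e^\epsilon t)^{1/2}$. Since $J<\infty$ and dilations act continuously on $L^2$, the quotient $(f_\epsilon-f_0)/\epsilon$ converges in $L^2$ to a function of squared norm $J/4$.

Two Poisson laws with positive intensities $f^2$ and $\tilde f^2$ such that $f-\tilde f\in L^2$ are equivalent, and their Hellinger affinity is $\exp(-\|f-\tilde f\|^2/2)$; see [17]. Let $\chi_\epsilon$ be the square root of the likelihood ratio of $c=e^\epsilon$ to $c=1$. Then

$$\mathbb E[\chi_\epsilon\chi_{\epsilon'}]=\mathbb E[\chi_\epsilon]\,\mathbb E[\chi_{\epsilon'}]\,e^{\langle f_\epsilon-f_0,\,f_{\epsilon'}-f_0\rangle},\qquad\mathbb E[\chi_\epsilon]=1+O(\epsilon^2).$$

Hence $\mathbb E[(\chi_\epsilon-1)(\chi_{\epsilon'}-1)]/(\epsilon\epsilon')\to J/4$ as $\epsilon,\epsilon'\to0$. Thus $(\chi_\epsilon-1)/\epsilon$ is Cauchy in $L^2$, which proves (a).

For (b), the law of $(T,Z_T)$ is continuous in $c$ in total variation, since $T$ has a density and $c$ acts on it by scaling. Fix $\varepsilon>0$. By (8), with probability tending to one under both laws, the observed path determines $\Xi$ on $[0,(1-\varepsilon)L]$ and is determined by $(T,Z_T)$ and $\Xi$ on $[0,(1+\varepsilon)L]$. The affinities of these two Poisson experiments tend to $\exp(-(1\mp\varepsilon)J\tau^2/8)$. Let $\varepsilon\to0$. □

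#### 4.1.3. Proof of (iii)

Let $J^*=\sup_s\mathcal I(s)/s$. We first show that $J^*=J$.

Suppose a statistic has variance at most $v$ under two laws, and its two means differ by $m$. Centering at the midpoint and applying the Cauchy–Schwarz inequality gives $H^2\ge m^2/(4v+m^2)$. Apply this to $\Sigma_N$, with $L=N(K+G)s$ and $s'=se^{\tau/\sqrt L}$. This statistic is a function of the path in Lemma 2(b). Letting $N\to\infty$ and using (6), we get

$$\frac{\tau^2\Gamma}{4+\tau^2\Gamma}\le2(1-e^{-J\tau^2/8}),\qquad\text{where }\Gamma=\frac{I_K(s)\tanh(\pi^2Gs)}{(K+G)s}.$$

Letting $\tau\to0$ gives $\Gamma\le J$. Letting $K\to\infty$ and then $G\to\infty$ gives $J^*\le J$.

Next, (7) with $G=\lceil\sqrt{Ks}/s\rceil$ shows that

$$I_K(s)\le J^*Ks\,(1+o(1))\quad\text{as }Ks\to\infty,\text{ uniformly in }s\le2.\tag{9}$$

The Hellinger distance between the laws of $D$ at $s$ and $se^\epsilon$ is at most $\frac12\int_0^\epsilon I_K(se^u)^{1/2}du$. Take $L$ an integer, $s=2^{-m}$, $K=L2^m$ and $\epsilon=\tau/\sqrt L$. The values of $\lfloor Z\rfloor$ at dyadic times determine its path almost surely, so this distance increases to $H_L$ as $m\to\infty$. By (9) and Lemma 2,

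$$2(1-e^{-J\tau^2/8})\le J^*\tau^2/4 .$$

Letting $\tau\to0$ gives $J\le J^*$.

The upper bound in (iii) is now (9). For the lower bound, fix $s_0>0$ and put $p=\lceil s_0/s\rceil$. Keeping one observation in $p$ gives $I_K(s)\ge I_{\lfloor K/p\rfloor}(ps)$. By (i), $\liminf I_K(s)/(Ks)\ge\mathcal I(s_0)/s_0$. Take the supremum over $s_0$. □

### 4.2. Preliminaries for the proof of Theorem 1

#### 4.2.1. Localization and change of probability

There are stopping times, exceeding $1$ with probability arbitrarily close to one, strictly before which $X$ stays in a compact subset of $\mathcal O$ and the following are bounded: $\sigma$, $1/\sigma$, $\rho$, $\int_0^ta^2$, and the integral in B(ii) taken over $[0,t]^2$.

From such a time on, we freeze $\sigma$ at its left limit (at $1$ if the time is zero) and set $a=\rho=0$. The integral in B(ii) stays bounded because $\gamma<1$. We also replace $g$ by a compactly supported $\mathcal C^2$ function that agrees with it near the compact set.

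Girsanov's theorem then removes the drift. The equivalent change of probability preserves $\rho$, the semimartingale property, stable convergence and convergence in probability.

Since $\sigma$ is bounded, it is a special semimartingale, with canonical decomposition $\sigma=\sigma_0+\sigma^m+\sigma^v$. After one more stopping, we may assume that

$$\mu(I)=\mathbb E\int_I\big(dt+d[\sigma]_t+d[\sigma^m]_t+|d\sigma^v_t|\big)$$

is a finite measure. In summary, $a=0$, $C^{-1}\le\sigma\le C$, $|\rho|\le C$, and the integral in B(ii) is at most $C$. By Doob's inequality and the boundedness of $\sigma$, for $u<t$,

$$\mathbb E\sup_{u\le t'\le t}|\sigma_{t'}-\sigma_u|^2+\mathbb E\big|\mathbb E[\sigma_t-\sigma_u\mid\mathcal F_u]\big|\le C\mu((u,t]).\tag{10}$$

#### 4.2.2. Notation and elementary bounds

From now on $G,K,N$ are as in Section 2.3. We write $x\lesssim x'$ for $x\le C\ell^Cx'$. A quantity is *negligible* if it is bounded by $Ce^{-\ell^2/C}$, which is smaller than every power of $r$. By (3),

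$$r\lesssim\alpha\le r,\qquad r^2\lesssim\Delta\le h\lesssim r^2,\qquad w\lesssim r^{6/5}.$$

Put $t_k=kh$, $t_k^*=t_k+G\Delta/2$ and $\mu_k=\mu((t_k,t_{k+1}])$. By concavity, $h\sum_k\mu_k^p\le Ch^p$ for $0<p\le1$.

Differentiating the Gaussian density shows that, if $|\Phi|\lesssim1$, then the first three derivatives of $z\mapsto\mathbf E_z\Phi$ are $\lesssim1$ on $[\ell^{-1},\infty)$. By (4), $|F_y|$, $|\kappa(y)|$ and $\tilde v_n(y)$ are all $\lesssim1$.

The truncations have a negligible effect. For $F_y$, Jensen's inequality gives $\|(S_{K,s}-K)^+\|_2\le\|(\Psi_K-K)^+\|_2\le Ce^{-K/C}$. For $Q$, use $\bar\beta|D_i|\le z|\xi_i|+\bar\beta$. So, for $z\in[C^{-1},C]$ and up to negligible errors,

$$\mathbf E_zQ=z,\qquad m_y(y)=0,\qquad m_y'(y)=2y,\qquad \mathbf E_yF_y^2=\frac{r^2}h\tilde v_n(y).\tag{11}$$

Taylor's formula then gives, again up to a negligible error,

$$\big|y^2+m_y(z)+\kappa(y)(z-y)^2-z^2\big|\lesssim|z-y|^3 .\tag{12}$$

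**Lemma 3 (Equidistribution).** *Let $f$ be $\alpha$-periodic with $|f|\le1$ and mean $\bar f$. For $G\Delta/2\le\tau\le h$ and $z\in[C^{-1},C]$, the function $\mathbb E[f(x+zW_\tau)]-\bar f$ and its derivatives of order at most two in $(x,z)$ are negligible.*

**Proof.** The $m$th Fourier coefficient is multiplied by $\exp(-2\pi^2m^2z^2\tau/\alpha^2)$, and $\tau/\alpha^2\ge\ell^3/\bar\beta^2\ge\ell^2$. Differentiation only adds powers of $m$, $\ell$ and $1/r$. □

On block $k$, define the frozen process

$$X^k_t=X_{t_k}+\sigma_{t_k}(W_t-W_{t_k}).$$

Let $\Omega_k$ be the event that $\lfloor X^k/\alpha\rfloor=Y$ at all sampling times of the block.

**Lemma 4 (Freezing).** *On block $k$, $\mathbb E|X_t-X_t^k|^2\le Ch\mu_k$ and $\mathbb P(\Omega_k^c)\lesssim\mu_k^{1/3}$. Moreover, the law of $X_t$ has no atom for $t>0$.*

**Proof.** The first bound follows from (10). At a sampling time $t>t_k$, for any $x>0$, the two rounded values differ with probability at most

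$$\mathbb P\big(\operatorname{dist}(X_t^k,\alpha\mathbb Z)\le x\big)+Cx^{-2}h\mu_k\le Cx(\Delta^{-1/2}+\alpha^{-1})+Cx^{-2}h\mu_k .$$

Take $x=r\mu_k^{1/3}$ and sum over the $G+K$ sampling times.

For the last claim, freeze on $[t-\varepsilon,t]$, as in Fournier and Printems [6]. For every $\lambda>0$,

$$\mathbb P(X_t=x)\le C\lambda+\lambda^{-2}\varepsilon^{-1}\int_{t-\varepsilon}^t\mathbb E(\sigma_u-\sigma_{t-\varepsilon})^2\,du .$$

The second term vanishes as $\varepsilon\to0$, because $\sigma$ has left limits. Then let $\lambda\to0$. □

### 4.3. The bias of block statistics

**Proposition 2 (Bias of even statistics).** *Let $p\in\{0,1\}$. For each $k$, let $\Phi_k$ be an $\mathcal F_{t_k}$-measurable random even function on $\mathbb Z^K$ with $|\Phi_k|\le1$. There is $\eta>0$, depending only on $\gamma$, such that*

$$h\sum_k\mathbb E\Big|\mathbb E\big[\Phi_k(D^k)\,\sigma_{t_{k+1}}^p\mid\mathcal F_{t_k}\big]-\sigma_{t_k}^p\,\mathbf E_{\sigma_{t_k}}\Phi_k\Big|\le Cr^{1+\eta}.$$

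**Proof.** *Step 1: Itô's formula.* Let $t$ belong to block $k$. Keep the path of $X$ up to time $t$, and replace it afterwards by $x+zB_{\cdot-t}$, where $B$ is an independent Brownian motion. Let $u_t(x,z)$ be $z^p$ times the mean, over $B$ only, of the resulting value of $\Phi_k(D^k)$.

The function $u_t$ depends on the past only through $\Phi_k$ and the values of $Y$ at sampling times up to $t$. Between sampling times it is smooth and satisfies $\partial_tu+\frac12z^2\partial_x^2u=0$.

Let $\delta_t\in(0,\Delta]$ be the distance from $t$ to the next sampling time. The future sampled values have a density that is a product of at most $G+K$ Gaussian factors. Differentiating it gives, for $z\in[C^{-1},C]$,

$$|\partial_x^i\partial_z^{i'}u_t(x,z)|\lesssim\delta_t^{-i/2},\qquad i+i'\le3.\tag{13}$$

Let $\tau<\tau'$ be consecutive sampling times. Apply Itô's formula to $u_t(X_t,\sigma_t)$ on $[\tau,\tau'-\varepsilon]$.

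- The terms in $\partial_tu$ and $\partial_x^2u$ cancel.
- The integrals against $X$ and $\sigma^m$ are martingales.
- The integral against $\sigma^v$, the term in $\partial_z^2u$ and the jump remainders are $\lesssim\int(|d\sigma^v|+d[\sigma])$, by (13) with $i=0$.

By Lemma 4, $X_{\tau'}\notin\alpha\mathbb Z$ almost surely. Hence $u_t(X_t,\sigma_t)$ converges boundedly to $u_{\tau'}(X_{\tau'},\sigma_{\tau'-})$ as $t\uparrow\tau'$. A jump of $\sigma$ at $\tau'$ is handled by Taylor's formula in $z$. Its martingale part is centered, since $\partial_zu_{\tau'}(X_{\tau'},\sigma_{\tau'-})$ is $\mathcal F_{\tau'-}$-measurable. Summing over the block, we obtain

$$\mathbb E\big[\Phi_k(D^k)\sigma^p_{t_{k+1}}\mid\mathcal F_{t_k}\big]=u_{t_k}(X_{t_k},\sigma_{t_k})+\mathbb E\Big[\int_{t_k}^{t_{k+1}}\partial_x\partial_zu_t(X_t,\sigma_t)\,\sigma_t\rho_t\,dt\,\Big|\,\mathcal F_{t_k}\Big]+R_k,\tag{14}$$

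with $\mathbb E|R_k|\lesssim\mu_k$. In particular, $h\sum_k\mathbb E|R_k|\lesssim r^2$.

*Step 2: freezing the leverage term.* Let $u^0$ be defined like $u$, with $X^k$ in place of $X$. Let $\bar\rho_k$ be the average of $\rho$ over block $k-1$, with $\bar\rho_0=0$. By (13), replacing the integrand in (14) by

$$\partial_x\partial_zu^0_t(X^k_t,\sigma_{t_k})\,\sigma_{t_k}\bar\rho_k\tag{15}$$

causes an error $\lesssim\delta_t^{-1/2}e_t$, where

$$e_t=1\wedge\big(\mathbf 1_{\Omega_k^c}+\delta_t^{-1/2}|X_t-X_t^k|+|\sigma_t-\sigma_{t_k}|+|\rho_t-\bar\rho_k|\big).$$

Condition B(ii) gives $\sum_k\int_{t_k}^{t_{k+1}}|\rho_t-\bar\rho_k|\,dt\le Ch^\gamma$. Together with Lemma 4 and (10), this yields $\int\mathbb E[e_t]\,dt\lesssim h^{\gamma\wedge1/3}$, the integral being over all blocks. Since $e_t\le1$, Hölder's inequality bounds the total error:

$$h\int\delta_t^{-1/2}\,\mathbb E[e_t]\,dt\le h\Big(\int\delta_t^{-3/4}dt\Big)^{2/3}\Big(\int\mathbb E[e_t]\,dt\Big)^{1/3}\lesssim r\,h^{(\gamma\wedge1/3)/3}.$$

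*Step 3: symmetry.* For $t\le t_k^*$, we have

$$u_t(x,z)=u_t^0(x,z)=\mathbb E\big[f(x+zB_{t_k+G\Delta-t},z)\big],$$

where the mean is over $B$ only. Here $f(\cdot,z)$ is $\alpha$-periodic with mean $z^p\mathbf E_z\Phi_k$, and $|f|+|\partial_zf|\lesssim1$. By Lemma 3, (15) is negligible for these $t$. For the same reason, $u_{t_k}(X_{t_k},\sigma_{t_k})$ equals $\sigma_{t_k}^p\mathbf E_{\sigma_{t_k}}\Phi_k$ up to a negligible error.

Now let $t>t_k^*$. Given $\mathcal F_{t_k}$, the conditional expectation of (15) with respect to $\mathcal F_{t_k^*}$ is a function of $X^k_{t_k^*}$, of size $\lesssim\delta_t^{-1/2}$.

Shifting the path by $\alpha$ leaves $D^k$ unchanged, so this function is $\alpha$-periodic. Reflecting the path changes $D^k$ into $-D^k$ almost surely. As $\Phi_k$ is even, this preserves $u^0$ and changes the sign of $\partial_xu^0$. So the function is odd, and its mean over a period is zero.

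By Lemma 3, the $\mathcal F_{t_k}$-conditional expectation of (15) is a negligible multiple of $\delta_t^{-1/2}$. Its integral in $t$ is negligible, which completes the proof. □

### 4.4. Proof of Theorem 1

The last two assertions follow from the first two along subsequences. We therefore assume that $\beta_n\to\beta$.

Write $z_j=\sigma_{jw}$ and $\mathbb E_j=\mathbb E[\,\cdot\mid\mathcal F_{jw}]$. For arrays indexed by the windows, write $A_j\approx A_j'$ if

$$w\sum_j\mathbb E|A_j-A_j'|\le Cr^{1+\eta}\quad\text{for some }\eta>0 .$$

This relation is preserved by conditional expectations and by multiplication by variables that are $\lesssim1$ in absolute value. Since $w\lesssim r^{6/5}$, any array with $\mathbb E|A_j|\lesssim\mu(((j-1)w,(j+2)w]\cap[0,1])$ satisfies $A_j\approx0$.

#### 4.4.1. Reduction to a martingale

Let $\Phi$ be $Q$ or $F_{y_j}$, and write

$$\frac1M\sum_{k\in\mathcal W_j}\Phi(D^k)=\mathbf E_{z_j}\Phi+\mathcal M_j(\Phi)+\mathcal E_j(\Phi),$$

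where

$$\mathcal M_j(\Phi)=\frac1M\sum_{k\in\mathcal W_j}\big(\Phi(D^k)-\mathbb E[\Phi(D^k)\mid\mathcal F_{t_k}]\big).$$

By Proposition 2 with $p=0$,

$$\mathcal E_j(\Phi)\approx\frac1M\sum_{k\in\mathcal W_j}\big(\mathbf E_{\sigma_{t_k}}\Phi-\mathbf E_{z_j}\Phi\big).$$

Taylor's formula and (10) control the conditional mean and the square of the right-hand side. Burkholder's inequality gives $\mathbb E|\mathcal M_j(\Phi)|^3\lesssim M^{-3/2}\le r^{6/5}$. Hence

$$\mathbb E_j[\mathcal E_j(\Phi)]\approx0,\qquad \mathcal E_j(\Phi)^2\approx0,\qquad |\mathcal M_j(\Phi)|^3\approx0.\tag{16}$$

Taking $\Phi=Q$ and using (11), we get $\mathbb E_j\hat\sigma_j\approx z_j$ and $|\hat\sigma_j-z_j|^3\approx0$. For large $n$ the range of $\sigma$ lies in $[\ell^{-1},\ell]$, so (10) then gives

$$|y_j-z_j|^3+|\hat\sigma_j-y_j|^3+|\hat\sigma_{j+1}-y_j|^3\approx0.\tag{17}$$

Next, $\mathbb E_j\hat\sigma_{j+1}\approx\mathbb E_jz_{j+1}\approx z_j$. Also,

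$$\mathbb E_j[\hat\sigma_j\hat\sigma_{j+1}]\approx\mathbb E_j[\hat\sigma_jz_{j+1}]\approx\frac1M\sum_{k\in\mathcal W_j}\mathbb E_j\big[Q(D^k)\sigma_{t_{k+1}}\big]\approx\frac1M\sum_{k\in\mathcal W_j}\mathbb E_j[\sigma_{t_k}^2]\approx z_j^2 .$$

The second and fourth steps use (10), and the third uses Proposition 2 with $p=1$. Therefore $\Pi_j=(\hat\sigma_j-y_j)(\hat\sigma_{j+1}-y_j)$ satisfies

$$\mathbb E_j\Pi_j\approx(z_j-y_j)^2,\qquad \Pi_j^2\approx0,\tag{18}$$

where the second relation follows from (17).

Now set

$$\mathcal R_j=\hat c_j-z_j^2-\mathcal M_j(F_{y_j})=\big(y_j^2+m_{y_j}(z_j)-z_j^2\big)+\kappa(y_j)\Pi_j+\mathcal E_j(F_{y_j}).$$

By (12) and (16)–(18), $\mathbb E_j\mathcal R_j\approx0$ and $\mathcal R_j^2\approx0$. Since $\mathcal R_j$ is $\mathcal F_{(j+2)w}$-measurable, the variables $g_j^2(\mathcal R_j-\mathbb E_j\mathcal R_j)$ are orthogonal at lags two and more. It follows that

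$$\mathbb E\Big|w\sum_jg_j^2\mathcal R_j\Big|\le Cr^{1+\eta}+C(wr)^{1/2}=o(r).\tag{19}$$

#### 4.4.2. The discretization error

We show that

$$w\sum_jg_j^2z_j^2-\theta=o_{\mathbb P}(r).\tag{20}$$

Let $f=g^2$ and $\omega(x)=\frac12-\{x/\alpha\}$. Then

$$g_j^2=f(X_{jw})+\alpha f'(X_{jw})\,\omega(X_{jw})+O(\alpha^2).$$

The process $f(X)\sigma^2$ is a semimartingale. By integration by parts, its Riemann sum of step $w$ differs from its integral by $w$ times the stochastic integral of a deterministic function bounded by one. Including the omitted windows, this error is $O_{\mathbb P}(w)=o_{\mathbb P}(r)$.

It remains to prove that $w\sum_jf'(X_{jw})z_j^2\,\omega(X_{jw})\to0$ in probability. With $k=jM-1$, replace the $j$th term by $f'(X_{t_k})\sigma_{t_k}^2\,\omega(X^k_{jw})$. By Lemma 4 and (10), the mean error is $\lesssim\mu_k^{1/3}$, so the total error is $\lesssim w^{1/3}$.

The new terms are bounded and $\mathcal F_{jw}$-measurable. By Lemma 3, their $\mathcal F_{(j-1)w}$-conditional means are negligible. Their sum multiplied by $w$ is therefore $O_{\mathbb P}(\sqrt w)$, and (20) follows.

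#### 4.4.3. The central limit theorem

By (3),

$$\tilde v_n(y)=\Big(1+\frac GK\Big)\frac{y^4}{(1\vee\bar\beta^2)\,I_K(y^2/\bar\beta^2)/K},\qquad \frac GK\to0,\qquad \frac K{\bar\beta^2}\ge\ell^3 .$$

Proposition 1 thus gives $\tilde v_n(y)\to v_\beta(y^2)$ locally uniformly on $(0,\infty)$. For fixed $\varepsilon>0$, (17) and $\tilde v_n\lesssim1$ show that the windows with $|y_j-z_j|>\varepsilon$ contribute $o_{\mathbb P}(1)$ to $\hat V_n$. Hence, for every $t$,

$$w\sum_{j:\,jw\le t}g_j^4\,\tilde v_n(y_j)\xrightarrow{\mathbb P}\int_0^tg(X_u)^4v_\beta(\sigma_u^2)\,du.\tag{21}$$

In particular, $\hat V_n$ has the stated limit.

Let $D^{k,0}$ be defined like $D^k$, with $X^k$ in place of $X$. For $k\in\mathcal W_j$ and $1\le j\le N-2$, put

$$\zeta_k=\frac hr\,g_j^2\big(F_{y_j}(D^{k,0})-\mathbb E[F_{y_j}(D^{k,0})\mid\mathcal F_{t_k}]\big).$$

By orthogonality of martingale differences and Lemma 4, the squared $L^2$ distance between $\sum_k\zeta_k$ and $r^{-1}w\sum_jg_j^2\mathcal M_j(F_{y_j})$ is $\lesssim h\sum_k\mu_k^{1/3}\lesssim h^{1/3}$. Together with (19) and (20), this gives

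$$r^{-1}(\hat\theta_n-\theta)=\sum_k\zeta_k+o_{\mathbb P}(1).$$

We apply Jacod's stable central limit theorem ([9], Theorem 2.2.15). For conditionally centered variables, it gives the required limit under the four conditions below, which we verify in turn.

1. *The Lindeberg condition holds.* Indeed, $|\zeta_k|\lesssim r$.

2. *The partial sums of conditional variances converge to the right-hand side of (21).* By Lemma 3 and (11), $\mathbb E[\zeta_k^2\mid\mathcal F_{t_k}]$ differs from $hg_j^4\tilde v_n(y_j)$ by a negligible term plus a term $\lesssim h|\sigma_{t_k}-y_j|$. By (10) and (17), these errors have total mean $\lesssim r^{1/3}$. Now use (21).

3. *The partial sums of conditional covariances with the increments of $W$ tend to zero.* Split the increment over block $k$ at $t_k^*$. The first part contributes a negligible amount, because $\mathbb E[\zeta_k\mid\mathcal F_{t_k^*}]$ is negligible by Lemma 3. For the second part, $\mathbb E[F_{y_j}(D^{k,0})(W_{t_{k+1}}-W_{t_k^*})\mid\mathcal F_{t_k^*}]$ is an odd $\alpha$-periodic function of $X^k_{t_k^*}$. Its $\mathcal F_{t_k}$-conditional mean is negligible, again by Lemma 3.

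4. *The same holds for every bounded martingale orthogonal to $W$.* The variable $\zeta_k$ is a function of $\mathcal F_{t_k}$-measurable variables and of the increments of $W$ on the block. It is therefore a stochastic integral against $W$, and these covariances vanish.

This proves Theorem 1. □

### 4.5. Proof of Theorem 2

We use the local asymptotic minimax theorem ([19], Theorem 3.11.5) in the following form. Suppose a family of experiments indexed by $\lambda\in\mathbb R$ is locally asymptotically normal with information $\Gamma>0$, and the target is $\theta_0+r_n\lambda m$. Then the supremum, over finite sets of values of $\lambda$, of the lower limit of the maximal risk is at least $\mathbb E[\mathcal L(m\Gamma^{-1/2}\xi_1)]$.

We apply this to the directions $\lambda b$, for which $m=\int_0^1bc\,dt$. We may give the statistician more data, since this can only lower the bound.

*The case $\beta=0$.* Reveal all the $X_{i/n}$. This Gaussian experiment is locally asymptotically normal with $\Gamma=\frac12\int b^2\,dt$. Taking $b=c$ gives $m^2/\Gamma=2\int c^2\,dt=V$.

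*The case $0<\beta<\infty$.* Fix an integer $K$, and reveal $X_{jK/n}$ for all $j$, as well as $X_1$. This divides the increments into groups of size $K$, apart from one last group whose contribution is $o_{\mathbb P}(1)$. Let $\mathcal G_j$ be generated by the enlarged data up to the end of group $j$.

Let $\xi_i$ be the standardized increments of $X$ under $\lambda=0$, and $\psi_i=(\xi_i^2-1)/2$. Let $b_i$ be the $c$-weighted mean of $b$ over $[(i-1)/n,i/n]$. The likelihood ratio of the unrounded increments in group $j$ is

$$\Lambda_j=1+\lambda r_n\sum_{i\in\text{group }j}b_i\psi_i+r_n^2R_j,\qquad \mathbb E[R_j]=0,\quad\mathbb E[R_j^4]\le C .$$

The groups are conditionally independent given their endpoints. So the likelihood ratio of the enlarged data is

$$\prod_j\mathbb E[\Lambda_j\mid\mathcal G_j]=\prod_j\big(1+\lambda r_n\tilde S_j+r_n^2\tilde R_j\big),$$

where $\tilde S_j$ and $\tilde R_j$ are martingale differences bounded in $L^4$. As $nr_n^2$ is bounded, its logarithm equals

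$$\lambda r_n\sum_j\tilde S_j-\frac{\lambda^2r_n^2}2\sum_j\mathbb E[\tilde S_j^2\mid\mathcal G_{j-1}]+o_{\mathbb P}(1).$$

The conditional variance of $\tilde S_j$ is a bounded function of the fractional part of $X/\alpha_n$ at the start $t$ of the group. Its integral over $[0,1]$ is $b(t)^2I_K^+(c(t)/\beta^2)+o(1)$, uniformly in $j$. This follows from continuity in the $K$ variances of the increments, for the reason given in Section 4.1.

The fractional parts form a Markov chain that preserves the uniform law and has transition densities bounded below. The chain is thus geometrically mixing, and

$$r_n^2\sum_j\mathbb E[\tilde S_j^2\mid\mathcal G_{j-1}]\xrightarrow{\mathbb P}\Gamma_K=(1\vee\beta^2)\int_0^1b(t)^2\,\frac{I_K^+(c(t)/\beta^2)}K\,dt .$$

The martingale central limit theorem gives local asymptotic normality with information $\Gamma_K$. By Lemma 1 and Proposition 1, $\Gamma_K\to\int b^2c^2/v_\beta(c)\,dt$ as $K\to\infty$. Letting $b$ approach the continuous function $v_\beta(c)/c$ uniformly makes $m^2/\Gamma_K$ arbitrarily close to $V$.

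*The case $\beta=\infty$.* Take $b=1$ and reveal the whole path of $\lfloor X/\alpha_n\rfloor$. Under the known time change $t\mapsto\alpha_n^{-2}\int_0^tc$, the process $X/\alpha_n$ becomes a Brownian motion started on $\mathbb Z$. It has variance $1+\lambda\alpha_n$ per unit of time and runs on $[0,L]$, where $L=\alpha_n^{-2}\int_0^1c\,dt$.

Fix $\varepsilon>0$. By (8), for each $\lambda$ and with probability tending to one, the data are a function, not depending on $\lambda$, of $\Xi$ restricted to $[0,\lceil(1+\varepsilon)L\rceil]$. Since $\mathcal L$ is bounded, we may use this experiment instead.

It consists of independent copies of the experiment in Lemma 2(a). Differentiability in quadratic mean implies local asymptotic normality ([18], Theorem 7.2), here with $\Gamma=(1+\varepsilon)J\int c\,dt$. Hence

$$\frac{m^2}\Gamma=\frac{\int_0^1c\,dt}{(1+\varepsilon)J}=\frac V{1+\varepsilon},$$

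and we let $\varepsilon\to0$.

*Attainment.* For fixed $b$, the volatilities $(c(1+r_nb))^{1/2}$ converge uniformly to $\sqrt c$. For large $n$ they are uniformly Lipschitz and bounded away from zero, and they have $\rho=0$. All the estimates of Sections 4.2–4.4 therefore hold with constants independent of $n$. So $r_n^{-1}(\hat\theta_n-\theta_{n,b})$ converges in law to $\mathcal N(0,V)$ in the model indexed by $b$. This gives equality for $T_n=\hat\theta_n$. □
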